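# Kondo screening in ytterbium atom chains survives arbitrary potential scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** A localized ytterbium atom scatters the surrounding Fermi gas through a spin exchange $J$ and a potential $V$. In a repulsive one-dimensional gas both couplings are relevant, and perturbative scaling has predicted that the potential can eliminate the Kondo effect. We prove that it cannot do so for weak antiferromagnetic exchange in a spin-isotropic Luttinger liquid. For every $V$ and every charge parameter $K_\rho$, the impurity polarization vanishes as a power of the energy and the impurity entropy tends to $\ln2$. The Kondo temperature obeys $T_K\ge\Lambda\exp[-(1+o(1))2\pi v/J]$, uniformly in $V$ and $K_\rho$. The proof turns poor man's scaling into an exact inequality and assumes nothing about the strong-coupling fixed point. A separate perturbative calculation gives the dependence of $T_K$ on $V$, shows that the bound is saturated, and locates an unscreened phase at ferromagnetic exchange $|J|\lesssim V^2/v$.

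## I. Introduction

A spin coupled antiferromagnetically to a Fermi sea loses its moment below the Kondo temperature $T_K$ [1–3]. Ytterbium (Yb) gases offer a direct view of this process, because an atom in the clock state can be pinned while ground-state atoms remain mobile [4]. The collisions that provide the exchange $J$ also produce a potential $V$.

In one dimension the mobile atoms form a Luttinger liquid (LL). With repulsive interactions, the potential alone cuts the chain at low energy [5]. The exchange alone gives a power-law $T_K$ [6] and is expected to screen the spin for either sign of $J$ [7,8].

Their competition is less well understood. Fabrizio and Gogolin started from a cut chain and predicted two-channel Kondo behavior for $K_\rho<1/2$ [9], which Monte Carlo data support [10]. Schiller and Ingersent found a regime in which backscattering leaves the moment unquenched down to very low energies [11]. For ferromagnetic exchange, an integrable model [12] and a scaling analysis [13] gave a threshold at $|J|\propto V$.

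Recently, Maki, Stocker and Zilberberg [14] derived coupled second-order renormalization-group (RG) equations for the Yb problem. They identified the ground state by the first coupling to reach unity. They found a robust Kondo region at $K_\sigma\approx1$, $1/2<K_\rho<1$, and a phase dominated by potential scattering at smaller $K_\rho$. Their density matrix renormalization group (DMRG) data on 41 sites show the impurity entanglement collapsing as $V$ grows. However, an expansion in $V$ stops where the barrier becomes strong, so it cannot decide what happens to the spin at lower energies.

In this work we settle the question for the spin-isotropic LL at weak antiferromagnetic exchange. We treat the barrier and the interactions exactly, prove screening for all $V$ and $K_\rho$, and bound $T_K$ from below.

Several ingredients have known origins. We use the Majorana representation of Refs. [15,16] and Affleck's absorption of the impurity into the spin current [17]. The starting point of the flow is the first-order Knight shift [18]. Our test functions are of Mermin–Wagner type [19]; see Ref. [20] for related arguments on defects. The main inequality is a relative of the unitarity bound behind the Shiba relation [21]. The resulting all-or-nothing behavior of the moment resembles the Thouless effect [22].

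Section II defines the model and Sec. III states the results. Sections IV and V contain the proofs, and Sec. VI concludes. Technical derivations are in the appendices.

## II. Spin-isotropic Luttinger liquids in ytterbium gases

### A. Continuum model

We use the continuum model of Ref. [14] at $K_\sigma=1$, the value that SU(2) symmetry imposes on a gapless spin sector. As in that work, bulk backscattering is omitted. Collecting right and left movers in a spinor $\Psi$, with Pauli matrices $\tau$ acting on the direction of motion, we have

$$H=H_{LL}+\frac J2\,\mathbf S\cdot\Psi^\dagger\boldsymbol\sigma(1+\tau^x)\Psi\big|_{x=0}+V\,\Psi^\dagger(1+\tau^x)\Psi\big|_{x=0}.\tag{1}$$

Here $\mathbf S$ is a spin 1/2. We set the spin velocity $v$ and the cutoff $\Lambda$ to one, and write $\lambda=J/2\pi$.

### B. Majorana form and cutoff

After unfolding the left movers, the spin sector consists of four right-moving Majorana fields, a triplet $\xi^a$ and a singlet $\xi^0$. The standard identities at the impurity are [15,16]

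$$\begin{aligned}\tfrac12\Psi^\dagger\sigma^a\Psi&=I^a\equiv-\tfrac i2\epsilon^{abc}\xi^b\xi^c,\\ \tfrac12\Psi^\dagger\sigma^a\tau^x\Psi&=i\xi^a\chi,\qquad\chi=\gamma\cos(\sqrt2\varphi_\rho)/\sqrt\pi,\\ \Psi^\dagger\tau^x\Psi&=2i\xi^0\gamma\sin(\sqrt2\varphi_\rho)/\sqrt\pi,\end{aligned}$$

where $\gamma$ is a Klein factor and $\varphi_\rho$ is the charge field. Neither the barrier nor the charge interaction involves the triplet.

We cut off $\varphi_\rho(0)$ as usual, so that its cosine and sine are bounded. We smear the spin fields with a fixed smooth real function $f$, supported in $(-1,1)$ and with $\int f=1$. This preserves SU(2). Writing $I^a(g)=\int gI^a$, and similarly for $\xi^a$, we obtain

$$H=H_\xi+H_c+H_K,\qquad H_K=J\,\mathbf S\cdot\mathbf B(f),\qquad\mathbf B(g)=\mathbf I(g)+i\boldsymbol\xi(g)\chi.\tag{2}$$

Here $H_\xi\ge0$ is the free triplet Hamiltonian on the infinite line. The term $H_c$ contains the charge sector, $\xi^0$, the barrier, and any two-particle backscattering $\cos(2\sqrt2\varphi_\rho)$.

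Equation (2) is our model. The proofs use only two facts about the spin-singlet degrees of freedom on which $H_c$ and $\chi$ act:

- $H_c$ is self-adjoint, bounded below and even under fermion parity.
- $\chi$ is self-adjoint and odd, with $\|\chi\|\le1$.

All constants $C$, including those implied by $O(\cdot)$, depend only on $f$. In particular they are independent of $V$, $K_\rho$ and any infrared regulator of the charge field.

We shift energies so that $\inf\operatorname{spec}H=0$, and let $P_E$ project onto $H\le E$. Operators evolve as $A(t)=e^{iHt}Ae^{-iHt}$.

## III. Results

### A. Screening at arbitrary potential scattering

We call the impurity *screened below $T$* if, for all $\varepsilon>0$, every state with $\langle H\rangle\le\varepsilon$ satisfies

$$|\langle\mathbf S\rangle|\le C_*(\varepsilon/T)^\alpha.\tag{3}$$

The constants $C_*,\alpha>0$ depend only on $f$ and are fixed in Sec. V. We define $T_K$ as the supremum of such $T$. A residual moment means $T_K=0$.

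**Result 1.** *There is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$ and for every $V$ and $K_\rho$, the impurity is screened and*

$$T_K\ge\exp\left(-\frac1\lambda-\frac C{\lambda^{5/6}}\right).\tag{4}$$

*Neither $\lambda_0$ nor $C$ depends on $V$ or $K_\rho$.*

Equation (3) holds for all low-energy states, including the most polarized ones, so it is not a consequence of symmetry alone. It bounds the ground-state magnetization in a local field $h$ by $C_*(h/T_K)^\alpha$. It also bounds the von Neumann entropy of the impurity:

$$0\le\ln2-S_{\rm imp}\le4|\langle\mathbf S\rangle|^2\le4C_*^2(\varepsilon/T_K)^{2\alpha}.$$

Thus the model has no transition to a weakly entangled impurity at any $V/J$. This includes the range $K_\rho<1/2$, which Ref. [14] assigns to a phase without Kondo screening.

The proof uses the *trapped spin* $\mathbf M$, defined in Eq. (10). It is the total spin near the impurity minus the spin that freely propagating incoming waves would carry there. Its size at energy $E$ and its deficit are

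$$m(E)=2\|P_EM^zP_E\|,\qquad d(E)=1-m(E).$$

A decoupled spin has $d=0$, and the deficit plays the role of the running coupling.

**Result 2.** *Let $|\lambda|\le1$, with either sign. If $d(E)\ge d_0$ for one energy $E\le1$ and some $0<d_0\le1/2$, then*

$$T_K\ge E\exp(-C/d_0^2).\tag{5}$$

A positive deficit at a single scale therefore decides the low-energy state. It can be computed where the exchange is still weak.

### B. Kondo temperature and the ferromagnetic boundary

The results of this subsection come from perturbation theory in $J$ and the known scaling of the barrier (Appendix C). Unlike Results 1 and 2, they are not rigorous.

Take $K_\rho<1$ and $|\lambda|\ll V\ll1$. The barrier cuts the chain at $T_B\sim V^{2/(1-K_\rho)}$. The coupling left at that scale, and the resulting Kondo temperature, are

$$\lambda_{\rm eff}\simeq\lambda+c(K_\rho)\frac{\lambda^2}{V^2},\qquad\ln\frac{T_B}{T_K}\simeq\frac1{\lambda_{\rm eff}}\quad(\lambda_{\rm eff}>0).\tag{6}$$

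The coefficient $c(K_\rho)$ is positive and universal, with $c\simeq1/(1-K_\rho)$ as $K_\rho\to1$.

At $V\sim|\lambda|$, Eq. (6) joins the power law $T_K\sim|\lambda|^{2/(1-K_\rho)}$ of Refs. [6,7]. For larger $V$, the Kondo temperature falls as $T_B\exp[-V^2/(c\lambda^2)]$. For $\lambda>0$ the fall ends at $V^2\sim c\lambda$, beyond which $\ln(1/T_K)\simeq1/\lambda$. The leading term of Eq. (4) is then attained. It also matches the known two-channel scale $\lambda e^{-1/\lambda}$ [23], which is the case $\chi=0$ of Eq. (2).

For $\lambda<0$, the effective coupling changes sign at

$$J_c\simeq-\frac{2\pi V^2}{c(K_\rho)}.\tag{7}$$

The moment stays free for $J_c<J<0$ and is screened on the other side of $J_c$. This boundary is quadratic in $V$, unlike the thresholds of Refs. [12,13].

## IV. Current-algebra study of the Kondo effect with potential scattering

### A. The trapped spin

The spin currents obey the level-two algebra

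$$[I^a(g),I^b(u)]=i\epsilon^{abc}I^c(gu)-\frac i{2\pi}\delta^{ab}\!\int gu',\tag{8}$$

together with $[I^a(g),\xi^b(u)]=i\epsilon^{abc}\xi^c(gu)$. They commute with $H_c$ and $\chi$. For $g_t(x)=g(x-t)$, the equation of motion is therefore

$$\frac d{dt}\big[\mathbf I(g_t)(t)\big]=\lambda\,\mathbf S(t)\!\int fg_t'+J\,[\mathbf S\times\mathbf B(fg_t)](t).\tag{9}$$

For compactly supported $g$, the right side vanishes at sufficiently negative $t$. We define the incoming current by $\mathbf I_{\rm in}(g)=\mathbf I(g_t)(t)$ at any such time. It obeys Eq. (8), and $\mathbf I_{\rm in}(g)(t)=\mathbf I_{\rm in}(g_{-t})$.

Fix a smooth monotone step $\Theta$, equal to 1 for $x\le1$ and 0 for $x\ge2$. For any compactly supported $g$ that equals $\Theta$ on $x\ge-1$, set

$$\mathbf M=\mathbf S+\mathbf I(g)-\mathbf I_{\rm in}(g).\tag{10}$$

Integrating Eq. (9) gives

$$\mathbf M=\mathbf S-\lambda\int_{-3}^0\!dt\,w(t)\,\mathbf S(t)+J\int_{-3}^0\!dt\,[\mathbf S\times\mathbf B(f\Theta_t)](t),\tag{11}$$

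where $w(t)=-\int f\Theta_t'$ and $\int_{-3}^0w=1$. To leading order, $\mathbf M=(1-\lambda)\mathbf S$ at low energy. This is where the sign of the exchange enters.

Appendix A shows that $\|M^aP_1\|\le C$ and proves the following initial condition. Let $\lambda>0$ be small, and let $\psi=P_{\lambda^2}\psi$ be a unit vector with $1-2\langle M^z\rangle\le3\lambda^{1/3}$. Then, with $M^\pm=M^x\pm iM^y$,

$$1-2\langle M^z\rangle=\lambda+2\|M^+\psi\|^2+O(\lambda^{7/6}).\tag{12}$$

### B. Flow inequalities

Choose a width $D\ge1$ and energies such that

$$0<2\varepsilon\le E_1,\qquad E_2=4e^DE_1\le E_3\le1.$$

For a unit vector $\psi=P_\varepsilon\psi$, let $\nu$ be the spectral measure of $H$ in the vector $M^+\psi$. Appendix B proves

$$\begin{aligned}2\langle M^z\rangle-m(E_3)^2+2\nu[0,E_1)\le{}&\left(\frac{2+C/D}D\,\nu[E_1,E_2)\right)^{1/2}\\&+\frac CD\left(\nu[E_1,\infty)+\frac\varepsilon{E_1}+\frac{E_2}{E_3}\right).\end{aligned}\tag{13}$$

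The left side bounds the failure of the slow part of $\mathbf M$ to obey the spin algebra. Any such failure forces spectral weight into the window $[E_1,E_2)$.

For $\mathbf O=\mathbf M$ or $\mathbf S$, put $m_O(E)=2\|P_EO^zP_E\|$, so that $m_M=m$. This function is nondecreasing. By rotation invariance it is the same for every axis, and it equals the supremum of $2\langle O^z\rangle$ over unit vectors $\psi=P_E\psi$. Appendix B also proves

$$m_O(\varepsilon)\le C\,m(E_3)\,m_O(E_3)+\frac C{\sqrt D}\,m_O(E_2)+C\frac{E_2}{E_3}.\tag{14}$$

### C. Extracting the Kondo temperature

We now derive Result 1 from Result 2, by showing that the deficit grows at least as fast as the solution of $d\lambda/d\ell=\lambda^2$, up to small errors.

Put $\Delta=\lambda^{-1/6}$, $e_j=e^{-j\Delta}$ and $d_j=d(e_j)$. For small $\lambda$ we have $e_1\le\lambda^2$. Define

$$\frac1{y_j}=\frac1\lambda-(1-\zeta)\,\Delta\max(j-3,0),\qquad\zeta=A\lambda^{1/6},$$

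where the constant $A$ is chosen below. Let $N$ be the first index with $y_N\ge\lambda^{1/3}$. For $j\le N$ we have $\lambda\le y_j\le2\lambda^{1/3}$, and consecutive terms have ratio $1+O(\lambda^{1/6})$.

We claim that

$$d_{n+1}\ge y_n-C_0\lambda^{7/6}\qquad(0\le n\le N),\tag{15}$$

where $C_0$ is one plus the constant in Eq. (12). The proof is by induction on $n$.

If $d_{n+1}>2\lambda^{1/3}$, there is nothing to show. Otherwise choose a unit vector $\psi=P_{e_{n+1}}\psi$ with $1-2\langle M^z\rangle\le d_{n+1}+\lambda^2$, and set

$$z_j=\lambda+2\nu[e_j,\infty).$$

By Eq. (12), it suffices to show $z_n\ge y_n$. Clearly $z_j\ge y_j$ for $j\le3$. Suppose that $z_j\ge y_j$ but $z_{j+1}<y_{j+1}$ for some $3\le j<n$. Apply Eq. (13) with

$$(\varepsilon,E_1,E_2,E_3)=(e_{n+1},e_{j+1},e_j,e_{j-1}),\qquad D=\Delta-\ln4.$$

By Eq. (12), its left side equals

$$2d_{j-1}-d_{j-1}^2-z_{j+1}+O(\lambda^{7/6}).$$

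The function $2d-d^2$ increases for $d\le1$, and the induction hypothesis gives $d_{j-1}\ge y_{j-2}-C_0\lambda^{7/6}$. The left side is therefore at least $y_j(1-C\lambda^{1/6})$.

On the right side,

$$2\nu[E_1,E_2)=z_{j+1}-z_j<y_{j+1}-y_j=(1-\zeta)\Delta\,y_jy_{j+1}.$$

Also $\nu[E_1,\infty)<y_{j+1}$, and both energy ratios are at most $\lambda^2$. The right side is therefore at most $y_j(1-\zeta/2+C\lambda^{1/6})$.

These constants do not depend on $A$. Choosing $A$ large, and then $\lambda_0$ small, gives a contradiction. This proves Eq. (15).

At $n=N$ we obtain $d(e_{N+1})\ge\lambda^{1/3}/2$, while

$$\ln\frac1{e_{N+1}}\le\frac1{(1-\zeta)\lambda}+4\Delta\le\frac1\lambda+\frac C{\lambda^{5/6}}.$$

Result 2 costs a further factor $\exp(-C\lambda^{-2/3})$, and Eq. (4) follows. ∎

## V. Screening of the Yb impurity

This section proves Result 2.

### A. Decay of the trapped spin

In Eq. (13), take $E_2=E_3=E$ and $E_1=2\varepsilon$. The total mass of $\nu$ is bounded, so maximizing over $\psi$ gives

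$$m\big(Ee^{-D}/8\big)\le m(E)^2+C_1/\sqrt D,$$

where we may take $C_1\ge1$.

If $m(E)\le\mu<1$, choose $D=[2C_1/(\mu(1-\mu))]^2$. The bound at the lower energy is then $\mu(1+\mu)/2$. While $\mu\ge1/2$, each step multiplies $1-\mu$ by at least $5/4$. Afterwards each step multiplies $\mu$ by at most $3/4$.

Start from $\mu=1-d_0$ and sum the widths. For any fixed $\delta>0$ we reach a scale $T$ with

$$m(T)\le\delta,\qquad\ln(E/T)\le C/d_0^2+C_\delta.\tag{16}$$

### B. Decay of the impurity polarization

Let $C\ge1$ be the constant in Eq. (14). Fix

$$\delta=\frac1{8C},\qquad D=(8C)^2,\qquad L=D+\ln8.$$

Choose $\ell_0\ge2L$ such that $Ce^{L-\ell/2}\le\delta e^{-\ell/4}$ for $\ell\ge\ell_0$, and put $\beta=\min\{1/4,\ (\ln2)/\ell_0\}$. With $s_M=\delta$ and $s_S=1$, we claim that

$$m_O(Te^{-\ell})\le2s_Oe^{-\beta\ell}\qquad(\ell\ge0).\tag{17}$$

For $\ell\le\ell_0$ this follows from monotonicity. For larger $\ell$, use induction in steps of $L$. Apply Eq. (14) with $\varepsilon=E_1/2=Te^{-\ell}$, $E_2=Te^{L-\ell}$ and $E_3=Te^{-\ell/2}$. This gives

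$$m_O(Te^{-\ell})\le2s_Oe^{-\beta\ell}\left(2C\delta+\frac{Ce^{\beta L}}{\sqrt D}\right)+Ce^{L-\ell/2}.$$

The bracket is at most $1/2$, and the last term is at most $s_Oe^{-\beta\ell}$. This proves Eq. (17).

Finally, take any state with $\langle H\rangle\le\varepsilon<T$. Its weight above the energy $\sqrt{\varepsilon T}$ is at most $\sqrt{\varepsilon/T}$. Hence

$$|\langle\mathbf S\rangle|\le\tfrac12m_S(\sqrt{\varepsilon T})+C(\varepsilon/T)^{1/4}\le C_*(\varepsilon/T)^{\beta/2}.$$

For $\varepsilon\ge T$ the final bound is trivial. This is Eq. (3) with $\alpha=\beta/2$, and Eq. (16) gives Eq. (5). ∎

## VI. Conclusion and outlook

In the spin-isotropic LL, potential scattering cannot prevent screening by a weak antiferromagnetic exchange. The barrier commutes with the spin currents, and their algebra alone forces the running coupling to grow. This gives the lower bound (4) on $T_K$, independent of $V$ and $K_\rho$.

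The proof does not distinguish ordinary screening from two-channel overscreening, and it does not cover $K_\sigma\ne1$ or a spin-gapped gas. It concerns the continuum model, so $J$ is the continuum coupling. A lattice barrier comparable to the bandwidth also reduces that bare coupling.

The results suggest that, for a repulsive gas, the loss of entanglement in the DMRG data of Ref. [14] is a finite-size crossover, reached when $T_K$ drops below the level spacing. Proving this for the Hubbard chain would require control of bulk backscattering. For experiments, Eq. (6) indicates that $V$ should be compensated to order $J/2\pi$ to keep a power-law Kondo temperature.

## Appendix A: Operator estimates

Let $|\lambda|\le1$, let $\psi$ be a unit vector, and put $\eta=\langle H_\xi\rangle$. Test functions in this appendix are real.

Each component $I^a$ is a chiral boson whose energy is at most $H_\xi$. Write $I^a(g)=A+A^\dagger$, with $A$ the annihilation part. Cauchy–Schwarz gives

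$$\|A\psi\|\le C\|g\|_2\,\eta^{1/2},\qquad[A,A^\dagger]\le C\|g\|_2\|g'\|_2.$$

For the annihilation part $c$ of $\xi^a(g)$, split the momenta at $p$. This gives $\|c\psi\|\le C_g(\sqrt p+\sqrt{\eta/p})$, and we choose $p=\sqrt\eta$. Since $\|\chi\|\le1$,

$$|\langle S^aB^b(g)\rangle|\le C_g(\eta^{1/2}+\eta^{1/4}),\qquad\|B^b(g)\psi\|\le C_g(1+\eta)^{1/2}.\tag{A1}$$

In particular, $H$ is self-adjoint and bounded below by the Kato–Rellich theorem.

The triplet vacuum has $\langle H_K\rangle=0$, so $H\ge0$ implies $H_c\ge0$. It follows that $\eta\le\langle H\rangle+C|\lambda|(\eta^{1/2}+\eta^{1/4})$, and hence

$$\eta\le C\ \text{ if }\langle H\rangle\le1,\qquad\eta\le C|\lambda|^{4/3}\ \text{ if }\langle H\rangle\le\lambda^2.\tag{A2}$$

These bounds hold at all times, because energy is conserved.

*The initial condition.* Write $\mathbf M=(1-\lambda)\mathbf S+\mathbf R$. Since $\dot{\mathbf S}=-J\,\mathbf S\times\mathbf B(f)$, replacing $\mathbf S(t)$ by $\mathbf S$ in the second term of Eq. (11) costs $O(\lambda^2)$ on the range of $P_1$. Equations (A1) and (A2) then give

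$$\|R^aP_1\|\le C|\lambda|,\qquad|\langle R^z\rangle|\le C|\lambda|^{4/3}\ \text{ for }\psi=P_{\lambda^2}\psi.$$

The first bound implies $\|M^aP_1\|\le C$. Put $q=\|S^+\psi\|^2=\frac12-\langle S^z\rangle$. For $\lambda>0$,

$$1-2\langle M^z\rangle=\lambda+2(1-\lambda)q+O(\lambda^{4/3}),\qquad\|M^+\psi\|=\sqrt q+O(\lambda).$$

The hypothesis of Eq. (12) implies $q\le C\lambda^{1/3}$. Thus $\|M^+\psi\|^2=q+O(\lambda^{7/6})$, which proves Eq. (12).

*The incoming current.* For $\psi=P_1\psi$, the same estimates give

$$\|I^a_{\rm in}(g)\psi\|\le C(\|g\|_2+\|g'\|_2),\qquad|\langle I^a_{\rm in}(g)\rangle|\le C\|g\|_2.\tag{A3}$$

This extends $I_{\rm in}$ to Schwartz functions. Conjugating $H$ with $e^{isI^z_{\rm in}(g)}$ gives

$$H+sI^z_{\rm in}(g')+\frac{s^2}{4\pi}\|g'\|_2^2\ge0$$

for all real $s$. Hence $|\langle I^z_{\rm in}(g')\rangle|\le\|g'\|_2\sqrt{\langle H\rangle/\pi}$. Derivatives are dense in $L^2$, and Eq. (A3) gives $L^2$ continuity. Therefore

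$$|\langle I^z_{\rm in}(g)\rangle|\le\|g\|_2\sqrt{\langle H\rangle/\pi}.\tag{A4}$$

## Appendix B: Derivation of the flow inequalities

### 1. A causal identity

Let $\mathbf O=\mathbf M$ or $\mathbf S$. By Eq. (11), $\mathbf O$ involves the triplet only inside $(-1,1)$ and at times in $[-3,0]$. It therefore commutes with $\mathbf I_{\rm in}(g)$ whenever $g$ is supported in $x\le-1$. Thus

$$G(t)=[I^+_{\rm in}(\Theta_{-t}),O^-]$$

is well defined if we cut off $\Theta_{-t}$ anywhere to the left of $-1$. It vanishes for $t\ge3$.

For $t\le-3$, take a compactly supported $g$ equal to $\Theta$ on $x\ge t-1$. For all $s\in[t,0]$, the function $g_{s-t}$ equals 1 on $[-1,1]$. By Eq. (9), the operator $\mathbf Q=[\mathbf S+\mathbf I(g_{s-t})](s)$ is independent of $s$ on this interval. At each such time it generates rotations of the impurity region, so $[Q^+,O^-]=2O^z$.

Evaluating at $s=t$ gives $\mathbf Q=\mathbf M(t)+\mathbf I_{\rm in}(g_{-t})$. Hence

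$$G(t)=2O^z-[M^+(t),O^-]\qquad(t\le-3).\tag{B1}$$

For $|t|\le3$, both sides of Eq. (B1) have expectation $O(1)$ on the range of $P_1$, by Eq. (A3) and $\|M^aP_1\|\le C$.

### 2. The test operator

Fix a smooth $b_0\ge0$, supported in $(1,2)$, with $\int b_0(s)\,ds/s=1$. Define

$$b(\omega)=\int_{E_1}^{E_2/4}\frac{dE}E\,b_0(\omega/E),\qquad k(t)=-i\int d\omega\,b(\omega)e^{-i\omega t}.$$

The function $b$ is supported in $[E_1,E_2/2]$ and satisfies $0\le b\le1$, $|\omega b'|\le C$ and $\int b\,d\omega/\omega=D$. Rescaling under the $E$ integral gives

$$\|k\|_\infty+\|k'\|_1\le CE_2,\qquad\|k\|_1\le CD,\qquad\|tk\|_1\le C/E_1.\tag{B2}$$

Let $X=I^+_{\rm in}(u)$, where

$$u(x)=\int dt\,k(t)\Theta(x+t)=\int\frac{d\omega}\omega\,b(\omega)\,r(\omega)\,e^{i\omega x}.$$

Here $r(\omega)=-\int\Theta'(y)e^{-i\omega y}dy$, so $|r|\le1$.

The operator $X$ raises the energy by an amount in the support of $b$. For $\psi=P_\varepsilon\psi$, it follows that $X^\dagger\psi=0$ and that $X\psi$ has energy in $[E_1,E_2)$. By Eq. (8),

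$$\|X\psi\|^2=\langle[X^\dagger,X]\rangle=2\int\frac{d\omega}\omega\,b^2|r|^2-2\langle I^z_{\rm in}(|u|^2)\rangle\le2D+C.\tag{B3}$$

The last step uses Eq. (A4) and the Hausdorff–Young bound $\|u\|_4^2\le C\|b/\omega\|_{4/3}^2\le CE_1^{-1/2}$.

### 3. The sum rule

Integrate $\langle G(t)\rangle$ against $k$. Since $\int_{-\infty}^0k=D$ and $X^\dagger\psi=0$,

$$-\langle O^+\psi|X\psi\rangle=2D\langle O^z\rangle-\int_{-\infty}^0\!dt\,k(t)\,\langle[M^+(t),O^-]\rangle+O(E_2).$$

With $\psi_t=e^{-iHt}\psi$, the commutator has expectation

$$\langle M^-\psi_t|e^{-iHt}|O^-\psi\rangle-\langle O^+\psi|e^{iHt}|M^+\psi_t\rangle.$$

Split the intermediate states with $P=P_{E_3}$.

- On $1-P$, integrate $e^{\mp iHt}$ by parts. By Eq. (B2), this part is at most $C(\|k\|_\infty+\|k'\|_1+\varepsilon\|k\|_1)/E_3\le CE_2/E_3$.
- On $P$, replace $\psi_t$ by $\psi$. Since $\|\psi_t-\psi\|\le\varepsilon|t|$ and $\|PO^\pm P\|\le m_O(E_3)$, this costs at most $Cm(E_3)m_O(E_3)\,\varepsilon/E_1$.

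Up to these two errors, the first of which also absorbs the $O(E_2)$ term,

$$-\langle O^+\psi|X\psi\rangle=2D\langle O^z\rangle-\langle M^-\psi|P\kappa(H)|O^-\psi\rangle+\langle O^+\psi|P\kappa(-H)|M^+\psi\rangle,\tag{B4}$$

where

$$\kappa(E)=\int_{-\infty}^0\!dt\,k(t)e^{-iEt}=\int\frac{b(\omega)\,d\omega}{\omega+E+i0}.$$

We have $|\kappa|\le CD$. The left side of Eq. (B4) has modulus at most $m_O(E_2)\sqrt{2D+C}$. Dividing by $D$ and maximizing over $\psi$ proves Eq. (14).

For Eq. (13), set $\mathbf O=\mathbf M$ and use three properties of the kernel:

$$\kappa(E)\le D\quad(E\ge0),\qquad\kappa(-E)\ge D\quad(0\le E<E_1),\qquad\operatorname{Re}\kappa(-E)\ge-C\quad(E\ge E_1).$$

The first two follow by comparison with $1/\omega$. For the third, the range $\omega<E/2$ contributes at least $-\ln2$. The principal value over $|\omega-E|\le E/2$ is bounded, because $|\omega b'|\le C$. The remaining range contributes a nonnegative amount.

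Rotation invariance gives

$$\|PM^-\psi\|^2+\|PM^+\psi\|^2=2\|PM^x\psi\|^2+2\|PM^y\psi\|^2\le m(E_3)^2.$$

Thus $\|PM^-\psi\|^2\le m(E_3)^2-\nu[0,E_1)$. The real part of the right side of Eq. (B4) is therefore at least

$$D\big(2\langle M^z\rangle-m(E_3)^2+2\nu[0,E_1)\big)-C\nu[E_1,\infty).$$

By Eq. (B3), the left side has modulus at most $\sqrt{(2D+C)\,\nu[E_1,E_2)}$. Restoring the errors and dividing by $D$ proves Eq. (13). ∎

## Appendix C: Perturbation theory in the exchange

This appendix derives Eqs. (6) and (7). Results 1 and 2 do not depend on it.

Expand around the $J=0$ ground state, with the barrier included exactly. The first-order correction to a spin-up state has weight

$$p=\tfrac34J^2\int d\tau\,\tau\,\langle B^z(\tau)B^z(0)\rangle,$$

where $\tau$ is imaginary time. In this correction $\langle S^z\rangle=-1/6$, so overall $2\langle S^z\rangle=1-4p/3$.

At $J=0$ the triplet is free, with $\langle\xi^z(\tau)\xi^z(0)\rangle=1/(2\pi\tau)$. Cutting off the integral at $\tau\sim1/E$ and including the factor $1-\lambda$ from Eq. (11), we find

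$$d(E)\simeq\lambda+\lambda^2\ln\frac1E+2\pi\lambda^2\int_0^{1/E}d\tau\,\langle\chi(\tau)\chi(0)\rangle.\tag{C1}$$

For a weak barrier and $K_\rho<1$, scaling gives

$$2\pi\langle\chi(\tau)\chi(0)\rangle=Z\tau^{-K_\rho}F(T_B\tau),\qquad T_B^{1-K_\rho}=ZV^2,\qquad F(0)=1.$$

The cutoff factor $Z$ is common to the cosine in $\chi$ and the sine in the barrier. The function $F$ is positive by the spectral representation.

At long times the chain is cut [5]. The only vector operator of dimension one that is linear in the triplet is then the difference of the two end spins. It is odd under reflection, so it does not appear in $i\boldsymbol\xi\chi$. The correlator of $\chi$ therefore decays with a power greater than one. For $E\ll T_B$, the last term of Eq. (C1) converges to $c\lambda^2/V^2$, where

$$c(K_\rho)=\int_0^\infty ds\,s^{-K_\rho}F(s)>0.$$

The factor $Z$ has cancelled. For $V\ll1$, the term $\lambda^2\ln(1/T_B)$ is negligible in comparison.

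Below $T_B$ the spin couples equally to the two ends, and tunneling is irrelevant at weak coupling. Because $\mathbf M$ is defined through conserved currents, the deficit fixes this coupling to be $\lambda_{\rm eff}$. The two-channel flow $d\lambda/d\ell=\lambda^2$ [23] then gives Eq. (6) for $\lambda_{\rm eff}>0$, and a free moment for $\lambda_{\rm eff}<0$. Setting $\lambda_{\rm eff}=0$ gives Eq. (7).

For $K_\rho\to1$, write the reflection amplitude as $\sin\vartheta$. It flows according to [24]

$$\frac{d\vartheta}{d\ell}=\frac{1-K_\rho}4\sin2\vartheta,\qquad\vartheta_0\simeq V.$$

Backward exchange is a small spin-dependent change of $\vartheta$, so it follows the linearized flow, $\lambda_B(\ell)=\lambda\sin2\vartheta/\sin2\vartheta_0$. Related flows for general junctions appear in Ref. [25]. Its contribution to the forward coupling is [7]

$$\int_0^\infty\lambda_B^2\,d\ell=\frac{4\lambda^2}{(1-K_\rho)\sin^22\vartheta_0}\int_{\vartheta_0}^{\pi/2}\sin2\vartheta\,d\vartheta=\frac{\lambda^2}{(1-K_\rho)\sin^2\vartheta_0}.$$

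Hence $c\simeq1/(1-K_\rho)$.
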